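# Minimally helicity violating scalar amplitudes in $\mathcal N=4$ SYM at two loops and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $2m$-point N$^{m-2}$MHV scalar amplitudes of planar $\mathcal N=4$ SYM whose one-loop correction was found by Bianchi, Leoni and Penati. We prove that, for every $L$, the whole infinite sequence is determined through $L$ loops by its members with at most $2L+6$ legs. The relation is explicit, holds for the integrated amplitudes in general kinematics, and is exact in the dimensional regulator. We also derive the four-dimensional two-loop integrand in closed form for any $m$. Its logarithm has a number of terms linear in $m$, each involving at most six external dual points.

## 1 Introduction

Formulae valid for any number of particles are rare in gauge theory, even in planar $\mathcal N=4$ SYM. At one loop the classic examples are the MHV and NMHV series [1]. Bianchi, Leoni and Penati [2] added a series of $2m$-point scalar amplitudes, first considered at tree level in [3], whose helicity degree $k=m-2$ grows with the multiplicity. They showed that its one-loop correction is a short sum of boxes.

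Much more is known today. Loop integrands obey a recursion relation [4], and through three loops they have been expanded in local bases with on-shell functions as coefficients [5, 6]. The general two-loop basis integrals, which are elliptic, were evaluated in [7]. Explicit symbols are known for all two-loop MHV amplitudes [8], and up to twelve points for $k+L=3$, where $L$ is the loop order [9]. The six-point member of the series of [2] is covered by the NMHV results at two loops [10] and, at symbol level, through seven loops [11]. The eight-point member is covered by the recent two-loop N$^2$MHV symbol [12].

In this paper we obtain two results for the entire series. The main one, eq. (5.5), expresses the $L$-loop amplitude for any $m$ through amplitudes of the same series with at most $2L+6$ legs. Loop order, multiplicity and helicity degree are all unbounded in this relation. The closest statements we know of are the collinear uplift formulae for amplitudes of low helicity degree in two-dimensional kinematics [13].

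The second result, eq. (4.8), is the two-loop counterpart of the formula of [2], at the level of the integrand. It leaves no on-shell functions to be evaluated, and none of the elliptic curves of [7] appears in it. We do not perform its integrations.

Both results come from R-charge conservation in planar diagrams. Flavor selection has been used before to isolate single diagrams at leading order [3, 14], and here we apply it to all the corrections. The outcome resembles the suppression of mirror particles by long bridges in the hexagon approach to correlators [15].

Section 2 introduces the amplitudes and the selection rule. Section 3 recovers the tree-level and one-loop results. Section 4 treats two loops. Section 5 treats all loops, and its proof is independent of Section 4. Two algebraic computations are given in the appendices.

## 2 Ladder amplitudes

Let $X,Y,Z$ be the three complex scalars. We consider the color-ordered amplitudes
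$$
\mathcal A_{2m}(Y_1X_2\cdots X_m\bar Y_{m+1}\bar X_{m+2}\cdots\bar X_{2m})=\mathcal A^{(0)}_{2m}\,\mathcal M_{2m},
\tag{2.1}
$$
expanded in $g^2=\lambda/16\pi^2$. We introduce dual points by $p_i=x_{i+1}-x_i$, write $(uv)=(u-v)^2$, and rename the points as
$$
a_j=x_{j+2},\qquad b_j=x_{2m+1-j},\qquad j=0,\dots,m-1 .
$$
They form a ladder, with *rungs* $\rho_j=(a_j,b_j)$. The on-shell conditions are $(a_{j-1}a_j)=(b_{j-1}b_j)=0$, together with $(a_jb_j)=0$ on the two end rungs. The kinematics is otherwise generic. Near a given rung $j$ we abbreviate
$$
a,A,a',a''=a_{j-1},a_j,a_{j+1},a_{j+2},\qquad b,B,b'=b_{j-1},b_j,b_{j+1}.
$$

Consider the two $U(1)$ symmetries that rotate $X$ and $Y$. The fields have the following charges.

| Fields | Charge |
|---|---|
| $X,\bar X$ | $(\pm1,0)$ |
| $Y,\bar Y$ | $(0,\pm1)$ |
| fermions | $(\pm\frac12,\pm\frac12)$ |
| $Z,\bar Z$, gluons, ghosts | $(0,0)$ |

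Charge is conserved at every vertex. Just as for momentum, the charge of a line in a planar diagram is therefore the difference of two labels attached to the adjacent faces. We call the label $h(f)=(\xi(f),\eta(f))$ the *height* of the face $f$. The external faces have
$$
h(a_j)=(j,1),\qquad h(b_j)=(j,0).
$$
We measure distances between heights by $d=|\Delta\xi|+|\Delta\eta|$. The table then gives the selection rule
$$
d(f,f')\le1\quad\text{whenever the faces } f,f' \text{ share a line.}
\tag{2.2}
$$
It applies both to Feynman diagrams and to unitarity cuts.

## 3 Tree level and one loop

By (2.2), an internal line between two external faces must be a $Y$ propagator separating $a_j$ from $b_j$. Since vertices are at most quartic, a tree diagram needs all of these lines. Up to powers of the coupling this gives the result of [3],
$$
\mathcal A^{(0)}_{2m}=\prod_{j=1}^{m-2}\frac1{(a_jb_j)} .
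$$

We define the four-dimensional integrands, with $I_2$ symmetric, by
$$
\mathcal M_{2m}=1+g^2\!\int_y I_1(y)+\frac{g^4}{2}\int_{y,z}I_2(y,z)+\dots,\qquad \int_y=\int\frac{d^4y}{\pi^2}.
$$
Two external faces adjacent to the same loop face are at distance at most 2. The maximal sets with this property are
$$
C_j=\{a,A,b,B\},\qquad T_j=\{a,A,a',B\},\qquad \bar T_j=\{b,B,b',A\}.
$$
Here $1\le j\le m-1$ for the *cells* $C_j$, and $1\le j\le m-2$ for the other two. A bar denotes the exchange $a_i\leftrightarrow b_i$ for all $i$. We call $A$ the *center* of $T_j$, and $B$ the center of $\bar T_j$.

For a set $S$ of external points let $D_S(y)=\prod_{x\in S}(yx)$. The box integrands are $F_S=N_S/D_S$, with
$$
N_{C_j}=(aB)(Ab)-(ab)(AB),\qquad N_{T_j}=(aa')(AB),\qquad N_{\bar T_j}=(bb')(AB).
$$

A one-loop integrand is a sum of scalar boxes and parity-odd pentagons. Parity, combined with the reflection of one real component of $Z$, is a symmetry that leaves $X$ and $Y$ unchanged. The odd terms are therefore absent. The box coefficients were computed in [2], and they give
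$$
I_1(y)=-\sum_{j=1}^{m-1}F_{C_j}(y)-\sum_{j=1}^{m-2}\big(F_{T_j}(y)+F_{\bar T_j}(y)\big).
\tag{3.1}
$$

## 4 Two loops

We regard dual points as null vectors in six dimensions, so that $(uv)$ is bilinear. Besides the factorization of cuts, we use two published facts.

First, every two-loop integrand of the theory is a combination of planar double boxes, pentaboxes and double pentagons [5, 6]. These are terms
$$
\frac{n(y,z)}{D_S(y)\,(yz)\,D_{S'}(z)},\qquad |S|,|S'|\in\{3,4\},
\tag{4.1}
$$
where $n$ has degree $|S|-3$ in $y$ and $|S'|-3$ in $z$.

Second, integrands factorize when a loop momentum becomes collinear to an external leg. For consecutive external points $u,v$, and $\alpha+\beta=1$,
$$
(yu)(yv)\,I_2(y,z)\Big|_{y=\alpha u+\beta v}=-\frac{I_1(z)}{\alpha\beta}.
\tag{4.2}
$$
This condition was introduced in [16]. It is derived for every helicity sector in [17], eq. (1.1).

### 4.1 Cuts

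**Two-particle cuts.** The cut $(yu)=(yv)=0$ vanishes if $d(u,v)\ge3$. The only other pairs not contained in a cell are $\{a,a'\}$ and $\{b,b'\}$.

On the cut $(ya)=(ya')=0$ the two particles carry total charge $(2,0)$, so both are $X$ scalars. One side of the cut is a four-point amplitude. The other is the amplitude (2.1) with $A$ replaced by $y$. Since there is a single intermediate state, the two-loop cut equals the one-loop cut times the sum of the one-loop corrections to the two sides:
$$
I_2(y,z)\ \to\ F_{T_j}(y)\left[\sum_S F_S(z)\Big|_{A\to y}+\frac{(aa')(yA)}{(za)(zA)(za')(yz)}\right].
\tag{4.3}
$$
The sum runs over all the boxes in (3.1).

**Cuts of two cells.** The equations $(yx)=0$, $x\in C_j$, have two solutions $Q_j^\pm$. We take $Q_j^+$ to be the line through the momentum twistors of the $X$ and $\bar X$ legs of the cell, and $Q_j^-$ its parity conjugate. We claim that for $i\neq j$
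$$
D_{C_i}(y)D_{C_j}(z)\,I_2\Big|_{y=Q_i^\sigma,\ z=Q_j^\tau}=
\begin{cases}0,&|i-j|=1\text{ and }\sigma=\tau,\\ N_{C_i}N_{C_j},&\text{otherwise.}\end{cases}
\tag{4.4}
$$

A face adjacent to all four corners of $C_j$ has height $(j-\frac12,\frac12)$, so its four cut lines are fermions. The three-point amplitudes at the $X$ and $\bar X$ legs are then Yukawa vertices. They have the same chirality, which is fixed by the choice of solution and in turn fixes the helicity of the fermions leaving them.

If $|i-j|\ge2$, the rule (2.2) allows only rung propagators in the trees of the cut. Each cut cell then contributes the same factor as at one loop, which gives the product in (4.4).

If $|i-j|=1$, the tree between $y$ and $z$ has four fermionic legs. For $\sigma=\tau$ they all have the same helicity, and this tree vanishes by supersymmetry. For $\sigma\ne\tau$, the only candidate besides the rung diagram is the exchange of an $X$ between the faces $y$ and $z$. It would require a Yukawa coupling of two fermions of opposite helicity, so it is absent and we again obtain the product.

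### 4.2 Uniqueness

We now show that these cuts, together with (4.2) on the $X$ and $\bar X$ legs, determine $I_2$.

For any four external points $S$, the points themselves and the two quadruple-cut solutions $Q_S^\pm$ form a basis of the six-dimensional space. By (4.1), $(yz)I_2$ therefore belongs to $V\otimes V$, where $V$ is spanned by
$$
\frac1{D_S(y)}\quad(|S|=3),\qquad\qquad \frac{(yQ_S^\pm)}{D_S(y)}\quad(|S|=4).
$$
Let $\Delta$ be $(yz)$ times the difference of two symmetric integrands of the form (4.1) that satisfy all our conditions. Expand $\Delta$ in these functions of $y$ at fixed generic $z$.

1. If $S$ is not contained in a cell, it contains a pair whose two-particle cut vanishes in $\Delta$. The two quadruple cuts set to zero the coefficients of all such $S$ with $|S|=4$. The triple cuts then do the same for $|S|=3$.

2. On the line $y=\alpha a+\beta A$ the numerators $(yQ_j^\pm)$ vanish. The collinear residue of $\Delta$ is thus $t_1/(yb)+t_2/(yB)$, where $t_1,t_2$ are the coefficients of $\{a,A,b\}$ and $\{a,A,B\}$. Since $N_{C_j}\ne0$, the two denominators are independent linear forms in $\alpha,\beta$, so $t_1=t_2=0$. The $\bar X$ leg removes the other two triples of the cell.

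3. Only the functions $(yQ_j^\pm)/D_{C_j}(y)$ remain, and by symmetry the same holds in $z$. The coefficients for two different cells vanish by (4.4). Those for two equal cells vanish because that topology is not planar.

Hence $\Delta=0$, and it suffices to exhibit one solution.

### 4.3 $n$ points

Say that two boxes *overlap*, $S\sim S'$, if they coincide or if one contains the center of the other. The boxes overlapping $T_j$ are exactly those that contain $A$. Here and below, terms with indices out of range are omitted.

The cut (4.3) calls for the following terms, which are of the type generated by the rung rule [18]:
$$
R_j=F_{T_j}(y)\Big[F_{T_{j-1}}+F_{T_j}+F_{T_{j+1}}+F_{C_j}+F_{C_{j+1}}+\tfrac12F_{\bar T_j}\Big](z)\Big|_{A\to y}.
\tag{4.5}
$$
The substitution acts only inside the bracket. The collinear condition calls for two further double boxes,
$$
\begin{aligned}
H_j&=\frac{N_{C_j}\,(aB)}{(ya)(yA)(yB)(yz)(za)(zb)(zB)},\\
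E_j&=-\frac{(aa'')(AB)(a'b')}{(ya)(yA)(yB)(yz)(za')(za'')(zb')} .
\end{aligned}
\tag{4.6}
$$
Finally, adjacent cells are coupled by
$$
U_j=\frac{(AB)\,\big(\nu+\bar\nu+\tilde\nu+\bar{\tilde\nu}\big)+P_j}{D_{C_j}(y)\,(yz)\,D_{C_{j+1}}(z)},
\tag{4.7}
$$
where
$$
\nu=(yb)\Big\{[aAa'|zb'B]-\tfrac12(za')[aA|b'B]+\tfrac12(AB)(aa')(zb')\Big\},
$$
$$
P_j=-N_{C_j}N_{C_{j+1}}\sum_{\sigma=\pm}\frac{(Q_j^\sigma Q_{j+1}^\sigma)\,(yQ_j^{-\sigma})\,(zQ_{j+1}^{-\sigma})}{(Q_j^+Q_j^-)\,(Q_{j+1}^+Q_{j+1}^-)} .
$$
Here $[u_1\cdots u_r|v_1\cdots v_r]=\det(u_iv_k)$, and the tilde exchanges $(y,a,b)\leftrightarrow(z,a',b')$. Appendix B shows that $P_j$ is a polynomial in the distances.

The two-loop integrand for any $m\ge2$ is
$$
\boxed{\begin{aligned}
I_2(y,z)&=\sum_{S\not\sim S'}F_S(y)F_{S'}(z)+G(y,z)+G(z,y),\\
G&=\sum_{j=1}^{m-1}(H_j+\bar H_j)+\sum_{j=1}^{m-2}(R_j+\bar R_j+U_j)+\sum_{j=1}^{m-3}(E_j+\bar E_j)
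\end{aligned}}
\tag{4.8}
$$
where the first sum is over ordered pairs.

To prove it we check the conditions of Section 4.2.

- Every term is planar, has the form (4.1), and attaches $y$ to the points of a single box. The cuts with $d\ge3$ therefore vanish.
- In (4.3), the boxes not containing $A$ come from the product terms, and those containing $A$ come from $R_j(y,z)$. The other half of the $\bar T_j$ term comes from $\bar R_j(z,y)$. The last term of (4.3) is the $T_j$ term of $R_j(z,y)$.
- On the cuts (4.4), $\nu$ and its three images vanish. The numerator $P_j$ vanishes for $\sigma\neq\tau$. For $\sigma=\tau$ it equals $-(yz)N_{C_j}N_{C_{j+1}}$ and cancels the product of boxes.
- The collinear condition is verified in Appendix A.

This establishes (4.8). As a check, for $m=2$ only $H_1$ and $\bar H_1$ survive, and they are the two double boxes of [18]. Moreover, we never imposed (4.2) on the legs $Y$ and $\bar Y$, and Appendix A shows that it holds there too.

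The two-loop term of $\log\mathcal M_{2m}$ is $\frac12g^4\int_{y,z} K$, with
$$
K=G(y,z)+G(z,y)-\sum_{S\sim S'}F_S(y)F_{S'}(z).
\tag{4.9}
$$
It has $O(m)$ terms, each involving at most six external points.

The elliptic curves of [7] are attached to double-box subtopologies. They are defined by the Gram determinant of the two triples of external points, with the distances inside one triple rescaled by a variable $t$. The coefficient of $t^3$ is proportional to the product of the six distances internal to the two triples. In every double-box subtopology of (4.8), at least one triple contains a null pair, so the cubic term vanishes and these curves degenerate.

## 5 All loops

We now use component Feynman rules in Feynman gauge and dimensional reduction. The only properties we need, besides (2.2), are that vertices are cubic or quartic, and that quartic vertices are purely bosonic and independent of the momenta. We discard corrections on external legs, as well as subgraphs without external legs attached through a single line or vertex, since these are scaleless.

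### 5.1 Building blocks

A line whose removal disconnects the diagram lies between two external faces. As in Section 3, it must be a $Y$ propagator on a rung. Every diagram is thus a chain of one-particle irreducible *blocks* joined by dressed scalar propagators. We say that it *breaks* at the rungs where these propagators sit.

Let $w_{s,t}$ be the sum of the blocks extending from rung $s$ to rung $t>s$, divided by the tree diagram with the same legs. It depends only on $\rho_s,\dots,\rho_t$. Let $\zeta_j$ be the dressed propagator on rung $j$ divided by the free one. Then
$$
\mathcal M_{2m}=\sum_{0=s_0<s_1<\dots<s_q=m-1}\ \prod_{i=1}^q w_{s_{i-1},s_i}\prod_{i=1}^{q-1}\zeta_{s_i},
\tag{5.1}
$$
where $\zeta_j$ and $w_{j-1,j}$ are $1+O(g^2)$. Longer blocks, with $t-s\ge2$, have two properties.

**(a)** A block has at least $t-s-1$ loops, one for each interior rung.

**(b)** A block with exactly $t-s-1$ loops is independent of $a_s$ or independent of $b_s$.

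To prove (a), consider a block with $l$ loops, and hence $l$ internal faces. It has at least six legs, so $l\ge1$. Each of its internal lines borders an internal face, by irreducibility.

Let $v$ be the vertex where the left $Y$ leg enters. Besides $a_s$ and $b_s$, one or two faces meet at $v$, and at least one of these is internal. If $v$ is cubic, that face is adjacent to both $a_s$ and $b_s$, so it has $\xi\le s+\frac12$. If $v$ is quartic, it is adjacent to one of them, so it has $\xi\le s+1$. Similarly, some internal face has $\xi\ge t-1$.

Since the block is connected, any two internal faces are joined by a sequence of internal faces in which consecutive members share a vertex. We can arrange that $|\Delta\xi|\le1$ at each step. This is automatic for faces that share a line. Otherwise the two faces are opposite at a quartic vertex, and we call the other two faces there $u,u'$.

- If $u$ or $u'$ is internal, we insert it into the sequence.
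- If $u=u'$ is external, the vertex cuts off a subgraph without external legs, which we have discarded.
- If $u,u'$ are distinct and external, recall that the four lines are bosonic, so height differences are integers. A step $|\Delta\xi|=2$ would force both $h(u)$ and $h(u')$ to be the midpoint. This is impossible, because distinct external faces have distinct heights.

Removing repetitions leaves at most $l-1$ steps. Therefore $(t-1)-(s+1)\le l-1$, which is (a).

To prove (b), note that equality requires exactly one internal face at each of $\xi=s+1,\dots,t-1$, and no others. The vertex $v$ is then quartic, with faces $a_s,f,f',b_s$ in cyclic order. Suppose that $f$ is internal, so that $h(f)=(s+1,1)$.

The face $f'$ has integer height within distance 1 of both $f$ and $b_s$, so $h(f')$ is $(s,1)$ or $(s+1,0)$. It cannot be internal, because $f$ is the only internal face with $\xi\le s+1$. It cannot be $a_s$, because only one line of the block separates $a_s$ from $b_s$. Hence $f'=b_{s+1}$.

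The face $b_s$ is therefore bounded only by two legs of the block, which meet at a momentum-independent vertex. The block does not depend on $b_s$. If $f'$ is the internal face, the same argument removes $a_s$. In particular, such a block is the same integral whether or not $(a_sb_s)$ vanishes.

### 5.2 An exchange relation

The blocks are gauge dependent, but they imply a relation between physical amplitudes. Regard $\mathcal M$ as a function of its sequence of rungs. Let $\mu$ be a sequence of $r\ge1$ interior rungs. Let $\Lambda,\Lambda'$ be two ways of completing it on the left, and $\Omega,\Omega'$ two ways of completing it on the right, all of arbitrary length. Let $\rho,\rho'$ be the rungs of $\Lambda,\Lambda'$ adjacent to $\mu$. We claim that
$$
\log\frac{\mathcal M(\Lambda\mu\Omega)\,\mathcal M(\Lambda'\mu\Omega')}{\mathcal M(\Lambda\mu\Omega')\,\mathcal M(\Lambda'\mu\Omega)}
=g^{2r}\big[\Phi(\rho)-\Phi(\rho')\big]+O(g^{2r+2}),
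\tag{5.2}
$$
where, at fixed $\mu,\Omega,\Omega'$, the function $\Phi$ is additive in the two points of the rung:
$$
\Phi(a,b)=\varphi_1(a)+\varphi_2(b).
$$

Expand the numerator and denominator by (5.1), so that each is a sum over pairs of chains. Suppose that both chains of a pair break at a common rung of $\mu$. Exchange their parts to the right of the first such rung. This is the tail exchange of Lindström, Gessel and Viennot [19]. It is a weight-preserving bijection between such pairs in the numerator and in the denominator, so they cancel in the difference of the two.

In each remaining pair, every rung of $\mu$ is interior to at least one block. By (a), the pair is $O(g^{2r})$. At exactly this order, every rung of $\mu$ is interior to one block and no other rung is interior to any. The long blocks have the minimal number of loops, and all other factors equal 1.

The left completions then enter only through the block covering the first rung of $\mu$, which starts on $\rho$ or on $\rho'$. Let $g^{2r}e(\rho;\Omega,\Omega')$ be the sum over pairs in which this block starts on $\rho$ and belongs to the chain ending in $\Omega$, while the other chain ends in $\Omega'$. The coefficient of $g^{2r}$ in numerator minus denominator is
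$$
e(\rho;\Omega,\Omega')+e(\rho';\Omega',\Omega)-e(\rho;\Omega',\Omega)-e(\rho';\Omega,\Omega').
$$
Both numerator and denominator are $1+O(g^2)$, so (5.2) follows with $\Phi(\rho)=e(\rho;\Omega,\Omega')-e(\rho;\Omega',\Omega)$. This is additive by (b).

### 5.3 $n$ points

To turn a piece of the ladder into an on-shell amplitude, we must close it with null rungs. Let $(A,B)$ be the first rung we keep, and $\rho=(a,b)$ its left neighbor. Choose a point $\hat b$ null separated from $B$ and $a$. Then choose a point $\hat a$ null separated from $A$, $b$ and $\hat b$. In complex kinematics there is a three-parameter family of such choices, and we fix a generic one for each rung.

The pairs $(a,\hat b)$, $(\hat a,b)$ and $(\hat a,\hat b)$ are all admissible end rungs. We close the ladder with the formal combination
$$
[\rho]=(a,\hat b)+(\hat a,b)-(\hat a,\hat b).
$$
Its coefficients sum to 1, and any additive function takes the same value on $[\rho]$ as on $\rho$. We close right ends in the same way. For the original end rungs we set $[\rho]=\rho$.

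For $1\le s\le t\le m-2$ define
$$
\mathcal L_{s,t}=\log\mathcal M\big([\rho_{s-1}],\rho_s,\dots,\rho_t,[\rho_{t+1}]\big),
\tag{5.3}
$$
where $\log\mathcal M$ is extended linearly to formal combinations. This is a signed sum of at most nine logarithms of on-shell amplitudes (2.1) with $2(t-s)+6$ legs. In particular, $\mathcal L_{1,m-2}=\log\mathcal M_{2m}$.

For $t-s\ge2$, apply (5.2) with $\mu=(\rho_{s+1},\dots,\rho_{t-1})$ and
$$
\Lambda=([\rho_{s-1}],\rho_s),\quad \Lambda'=[\rho_s],\quad \Omega=(\rho_t,[\rho_{t+1}]),\quad \Omega'=[\rho_t].
$$
The leading term cancels because $\Phi$ is additive, and we find
$$
u_{s,t}\equiv\mathcal L_{s,t}-\mathcal L_{s+1,t}-\mathcal L_{s,t-1}+\mathcal L_{s+1,t-1}=O\big(g^{2(t-s)}\big).
\tag{5.4}
$$

Now let
$$
\Sigma_L=\sum_{s=1}^{m-2-L}\mathcal L_{s,s+L}-\sum_{s=2}^{m-2-L}\mathcal L_{s,s+L-1}.
$$
By direct substitution, $\Sigma_{m-3}=\log\mathcal M_{2m}$ and $\Sigma_{L+1}-\Sigma_L=\sum_s u_{s,s+L+1}$. The last sum is $O(g^{2L+2})$ by (5.4). For every $L\ge1$ and $m\ge L+3$ we conclude that
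$$
\boxed{\ \log\mathcal M_{2m}=\sum_{s=1}^{m-2-L}\mathcal L_{s,s+L}-\sum_{s=2}^{m-2-L}\mathcal L_{s,s+L-1}+O\big(g^{2L+2}\big)\ }
\tag{5.5}
$$

The first sum contains amplitudes with $2L+6$ legs, and the second amplitudes with $2L+4$ legs. Thus the whole series follows from at most ten legs at two loops, twelve legs at three loops, and so on.

We never expanded in $\epsilon$, so (5.5) holds to all orders in the regulator. At each loop order it is a polynomial identity among the blocks and dressed propagators. It is therefore valid on any sheet, provided each of them is continued in the same way wherever it occurs.

### 5.4 Infrared behavior and low orders

As an all-order check, recall that the divergent part of $\log\mathcal M$ is a sum of one universal function over the two-particle invariants [20]. These are $(a_{j-1}a_{j+1})$, $(b_{j-1}b_{j+1})$, and two invariants at each end.

By additivity, $\mathcal L_{s,t}$ contains the terms with $s\le j\le t$ at their original values. It also contains a left-end term depending only on $s$ and a right-end term depending only on $t$. In (5.5), each $j$ occurs once more in the first sum than in the second. The end terms cancel, except those of the original ladder. The divergences of the two sides therefore agree. The same counting shows that (3.1) satisfies (5.5) with $L=1$.

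At two loops the explicit integrand lets us isolate what is new at ten points. A term of (4.9) contributes to $u_{j-1,j+1}$ only if it extends to both sides of rung $j$. If on one side it involves just one point of the neighboring rung, it cancels by additivity. This removes everything except $W_j(y,z)+W_j(z,y)$, where
$$
W_j=\frac{P_j}{D_{C_j}(y)(yz)D_{C_{j+1}}(z)}+F_{T_j}(y)F_{\bar T_j}(z)\left[\frac{(yB)(zA)}{(AB)(yz)}-1\right].
$$
As an identity of four-dimensional integrands we obtain, for $m\ge4$,
$$
\log\mathcal M_{2m}=\Sigma_1+g^4\sum_{j=2}^{m-3}\int_{y,z}W_j\big(\rho_{j-1}-[\rho_{j-1}],\ \rho_j,\ \rho_{j+1}-[\rho_{j+1}]\big)+O(g^6),
\tag{5.6}
$$
with $W_j$ extended linearly in its outer rungs. Here $\Sigma_1$ contains only the six- and eight-point amplitudes studied in [10, 12]. The single function $W_j$ is the only further ingredient at any multiplicity.

## A Collinear residues

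Set $y=\alpha a+\beta A$, and let Res denote multiplication by $(ya)(yA)$ followed by this substitution. Write $N=N_{C_j}$. The boxes with a residue are
$$
\operatorname{Res}F_{T_j}=\frac{(AB)}{\alpha(yB)},\qquad
\operatorname{Res}F_{T_{j-1}}=\frac{(ab)}{\beta(yb)},\qquad
\operatorname{Res}F_{C_j}=\frac{N}{(yb)(yB)} .
$$
They sum to $1/(\alpha\beta)$. Since $K=I_2(y,z)-I_1(y)I_1(z)$, condition (4.2) is equivalent to $\operatorname{Res}K=0$.

Define
$$
\kappa_1=\frac{(aB)(zA)-(AB)(za)}{(yB)},\qquad \kappa_2=\frac{(Ab)(za)-(ab)(zA)}{(yb)} .
$$
They satisfy $\kappa_1+\kappa_2=(yz)\operatorname{Res}F_{C_j}$, as one sees by clearing denominators and setting $y=a$ and $y=A$.

For a box $S\ni A$, let $n_S(x)$ be $N_S$ with $A$ replaced by $x$. It is linear in $x$. Three families of terms contribute to $(yz)\operatorname{Res}K$ in a uniform way.

(i) For each $S\ni A$, the combination $F_{T_j}(y)\big[F_S(z)|_{A\to y}-F_S(z)\big]$ gives
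$$
\frac{(AB)}{(yB)}\,\frac{n_S(a)(zA)-n_S(A)(za)}{D_S(z)} .
$$

(ii) For each $S\ni a$, the box $T_{j-1}$ gives the left-right reflection of (i).

(iii) For each $S\sim C_j$, the product $-F_{C_j}(y)F_S(z)$ gives $-(\kappa_1+\kappa_2)F_S(z)$.

We add the remaining terms of $K$ and group everything by the box to which $z$ is attached.

**$S=T_{j+1}$.** Factor out $(AB)(a'b')/\big((yB)D_S(z)\big)$. Family (i) gives $(aa'')(zA)-(Aa'')(za)$. The term $R_{j+1}(z,y)$ gives $(Aa'')(za)$, and $E_j(y,z)$ gives $-(aa'')(zA)$. The sum is zero.

**$S=\bar T_j$.** Factor out $F_S(z)$. Family (i) gives $\kappa_1$, and the $C_j$ term of $\bar R_j(z,y)$ gives $\kappa_2$. These cancel (iii).

**$S=C_j$.** Factor out $F_S(z)$. Families (i) and (ii), together with $H_j(y,z)$ and $\bar H_j(z,y)$, give
$$
-\frac{(AB)(za)}{(yB)}-\frac{(ab)(zA)}{(yb)}+\frac{(aB)(zA)}{(yB)}+\frac{(Ab)(za)}{(yb)}=\kappa_1+\kappa_2 .
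$$
This cancels (iii).

**$S=T_j$ and $S=C_{j+1}$.** For $T_j$ the three families give
$$
F_{T_j}(z)\left[\kappa_1-\frac{(ab)(zA)}{(yb)}-\kappa_1-\kappa_2\right]=-\frac{(AB)(aa')(Ab)(zb')}{(yb)\,D_{C_{j+1}}(z)} .
$$
Add family (i) for $C_{j+1}$, where $n(x)=[xa'|b'B]$. The total must cancel against $U_j$. Since $P_j$ vanishes on the collinear line, this happens if
$$
\nu+\bar\nu+\tilde\nu+\bar{\tilde\nu}=(yb)\big[n(A)(za)-n(a)(zA)\big]+(aa')(Ab)(yB)(zb').
\tag{A.1}
$$
Expanding the determinants along their first columns, we find on this line $\bar\nu=0$ and
$$
\begin{aligned}
\nu&=(yb)\big\{n(A)(za)-n(a)(zA)+\tfrac12(za')[aA|b'B]+\tfrac12(AB)(aa')(zb')\big\},\\
\tilde\nu&=(zb')\big\{(ya')N+\tfrac12(AB)(aa')(yb)\big\},\\
\bar{\tilde\nu}&=-\tfrac12(yb)(za')[aA|b'B].
\end{aligned}
$$
Using $(ya')N=(aa')\big[(Ab)(yB)-(AB)(yb)\big]$, these sum to (A.1).

The boxes $T_{j-2}$, $\bar T_{j-1}$, $T_{j-1}$ and $C_{j-1}$ follow by left-right reflection, and the $\bar X$ legs by $a_i\leftrightarrow b_i$. Both operations preserve (4.9). Near the ends of the ladder, every omitted contribution carries a factor $(a_0b_0)$ or $(a_{m-1}b_{m-1})$ and vanishes. This completes the verification.

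Finally, consider the leg $Y_1$. Here $j=1$, $(ab)=0$ and $y=\alpha a+\beta b$. The overlapping products contribute to $(yz)\operatorname{Res}K$ the amount
$$
-\left[\frac{(za)}\beta+\frac{(zb)}\alpha\right]\big(F_{C_1}+F_{T_1}+F_{\bar T_1}\big)(z).
$$
The terms $H_1(z,y)$ and $\bar H_1(z,y)$ cancel the $C_1$ part. Adding $R_1(z,y)$ and $\bar R_1(z,y)$ leaves
$$
-\frac{(AB)}{D_{C_2}(z)}\left[\frac{(aa')(zb')}{\beta}+\frac{(bb')(za')}{\alpha}\right].
$$
This cancels against $U_1$, by (A.1) at $y=a$ and its barred version at $y=b$.

## B The double-pentagon numerator

We show that
$$
P_j=\tfrac12(AB)\,\mathrm{Pf}(y,a,A,a',z,b',B,b),
\tag{B.1}
$$
where Pf is the Pfaffian of the antisymmetric matrix whose upper entries are the mutual distances of the listed points.

The Pfaffian is the normalized trace of eight six-dimensional Dirac matrices. It vanishes when $y$ is a corner of $C_j$, since $y$ can then be anticommuted next to a copy of itself. The same holds when $z$ is a corner of $C_{j+1}$. By bilinearity, it suffices to compare the two sides at $y=Q_j^\sigma$, $z=Q_{j+1}^\tau$.

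The trace is a sum of two chiral traces, in which the points appear alternately as bitwistors and as their duals. Three concurrent lines annihilate one chirality, and three coplanar lines annihilate the other. The triples $(y,a,A)$ and $(A,a',z)$ both begin at odd positions. Both chiral traces therefore vanish for $\sigma\ne\tau$, as does $P_j$.

For $\sigma=\tau=+$, write $a,A,a'$ as the lines joining consecutive twistors $\alpha_0,\dots,\alpha_3$, and $b,B,b'$ as those joining $\beta_0,\dots,\beta_3$. Then $y=(\alpha_1\beta_1)$, $z=(\alpha_2\beta_2)$ and $(yz)=-(AB)$, so $P_j=(AB)N_{C_j}N_{C_{j+1}}$. The surviving chiral trace is a product of four rank-one matrices. Up to a numerical factor it equals
$$
\langle\beta_1\alpha_0\alpha_1\alpha_2\rangle\langle\alpha_1\beta_0\beta_1\beta_2\rangle\langle\beta_2\alpha_1\alpha_2\alpha_3\rangle\langle\alpha_2\beta_1\beta_2\beta_3\rangle=N_{C_j}N_{C_{j+1}} .
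$$
To fix the factor, take $\langle\alpha_1\alpha_2\beta_1\beta_2\rangle=1$ and $(\alpha_0,\alpha_3,\beta_0,\beta_3)=(\beta_2,\beta_1,\alpha_2,\alpha_1)$. Then $N_{C_j}=N_{C_{j+1}}=1$, and the Pfaffian has two nonzero terms, each equal to 1. The case $\sigma=\tau=-$ follows by parity, which proves (B.1).
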